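\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}

\title{Reduced deformation spaces of local actions are smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any finite group acting on $k[[t]]$ in characteristic $p\ge5$, we prove that the characteristic $p$ fibre of the versal deformation space is either smooth or non-reduced. Hence moduli spaces of curves with automorphisms in these characteristics have no reduced singular points. The proof rests on a d\'evissage, valid for all $p$, which computes the tangent space to the equiramified deformations from the ramification breaks alone.
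\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$. By the local-global principle of Bertin and M\'ezard \cite{BM}, the singularities of moduli spaces of curves with automorphisms come from the versal deformation rings $R$ of faithful actions $\rho$ of finite groups $G$ on $k[[t]]$. When $p$ divides $|G|$, few of these rings have been computed. Byszewski \cite{By} proposed to reach arbitrary groups by induction along normal subgroups. We carry out such an induction for one subfunctor of the deformation functor, and deduce a structure theorem for the whole ring, with no restriction on the group or the ramification.

\begin{thmA}
Let $p\ge5$ and let $p$ divide $|G|$. Then either $R/pR$ is non-reduced, or $R$ is a power series ring over $k$. More precisely, $\Spec R/pR$ is generically reduced along at most one irreducible component, and that component, with its reduced structure, is smooth. There is no such component if $G$ is a $p$-group, or if some lower ramification break exceeds $|G|^2$.
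\end{thmA}

This is Theorem \ref{main}. It follows that for $p\ge5$ the moduli stack of curves with a $G$-action in characteristic $p$ is smooth wherever it is reduced (Corollary \ref{curves}). Vakil \cite{Va} showed that many moduli spaces contain every type of singularity. These stacks are singular, yet not even a node occurs on them. It also follows that an action whose ring $R$ is reduced and singular must lift to characteristic zero (Corollary \ref{lift}).

The subfunctor that we use consists of the \emph{equiramified} deformations, those in which the ramification stays concentrated along one section. Let $R^{\eq}$ be its versal ring. Write $|G|=p^rM$ with $p\nmid M$. Let $m_1\le\dots\le m_r$ be the positive lower ramification breaks, counted with multiplicity, and let $d$ be the exponent of the different. Put
\begin{equation}\label{defe}
\delta_i=(p-1)\sum_{j=1}^{i}p^{i-j}m_j,\qquad
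e(\rho)=\sum_{i=1}^{r-1}\#\{j\in\Z : p\nmid j,\ d-\delta_i<Mp^ij\le d\}.
\end{equation}

\begin{thmB}
For every $p$ and every $\rho$ we have $R^{\eq}\simeq k[[x_1,\dots,x_{e(\rho)}]]/I$ with $I\subseteq(x_1^p,\dots,x_{e(\rho)}^p)$. Either $I=0$, or $\Spec R^{\eq}$ is non-reduced at every point.
\end{thmB}

This is Theorem \ref{eqring}, and both alternatives occur. The smooth component in Theorem A, when it exists, is $\Spec R^{\eq}$, so its dimension is $e(\rho)$.

The idea is as follows. Given a central subgroup $Z$ of order $p$ in the wild inertia group, we compare the tangent spaces for the group and for its quotient by $Z$. The comparison uses the $p$-th power map in place of the induction map of \cite{By}, and it does not see the class of the group extension. So the dimension of the tangent space depends only on the breaks. It is therefore the same at the closed point and at the generic points of $\Spec R^{\eq}$, which gives the dichotomy in Theorem B. For Theorem A we show in addition that the ramification cannot split along a generically reduced component.

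No pro-representability is assumed. We do not determine $R$ when $R/pR$ is non-reduced, and we prove no analogue of Theorem A for $p=2,3$.

\section{Introduction}

Let $W$ be the ring of Witt vectors of $k$. Base rings are complete local noetherian $W$-algebras with residue field $k$. We write $B[\varepsilon]$ for the dual numbers over $B$, and a prime on a power series denotes its derivative in $t$.

\begin{dfn}
A \emph{local action} is an injective homomorphism $\rho\colon G\to\Aut_kk[[t]]$ with $G$ finite. A \emph{lift} of $\rho$ to $B$ is an action of $G$ on the $B$-algebra $B[[t]]$ with reduction $\rho$. For artinian $B$, let $D(B)$ be the set of lifts up to conjugation by automorphisms that are trivial modulo $\m_B$.
\end{dfn}

The functor $D$ has a hull $R$ in the sense of Schlessinger \cite{Sch}; see \cite{BM}. We fix a lift to $R$ that induces the hull, and call it the versal lift.

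For $\sigma\ne1$ put $m(\sigma)=\ord_t(\sigma t-t)-1$, so that $d=\sum_{\sigma\neq1}(m(\sigma)+1)$. Let $G_j$ be the subgroup formed by $1$ and the $\sigma$ with $m(\sigma)\ge j$. An integer $j\ge1$ occurs $\log_p|G_j/G_{j+1}|$ times among $m_1,\dots,m_r$. We use the following facts from \cite[Ch.~IV]{Se}.
\begin{itemize}
\item We have $G=P\rtimes C$, where $P=G_1$ has order $p^r$ and $C$ is cyclic of order $M$. We choose $t$ so that $ct=\chi(c)t$ for $c\in C$, with $\chi$ a faithful character.
\item The $m_i$ are all congruent modulo $p$, and $G_{m_r}$ is central in $P$.
\item For the action of a quotient $G/N$ on $k[[t]]^N$, the value of $m$ on a nontrivial coset is the average of $m$ over that coset.
\end{itemize}
Note that $\delta_0=0$, that $\delta_{i+1}=p\delta_i+(p-1)m_{i+1}$, and that $d=|G|-1+\delta_r$.

Given a lift to $B$, put $\xi=\prod_{\sigma\in G}\sigma t$. Then $B[[t]]^G=B[[\xi]]$, by \cite[Lemma 3.1]{By} and passage to the limit. By Weierstrass division, $B[[t]]$ is free over $B[[\xi]]$ with basis $1,t,\dots,t^{|G|-1}$. Thus $B[[t]]=B[[\xi]][X]/\prod_\sigma(X-\sigma t)$. Computing the module of relative differentials in two ways gives
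\begin{equation}\label{diff}
\xi'=(\text{unit})\cdot\prod_{\sigma\ne1}(\sigma t-t).
\end{equation}
The extensions of the lift to $B[\varepsilon]$ are the maps $\sigma\mapsto(1+\varepsilon D_\sigma)\sigma$, where $(D_\sigma)$ is a $1$-cocycle with values in $B[[t]]\frac{d}{dt}$. As in \cite{BM} and \cite[Lemma 3.3]{By}, evaluation at $\xi$ identifies this $G$-module with the ideal $\xi'B[[t]]$. From now on, the \emph{cocycle} of such an extension is
\[
\sigma\longmapsto D_\sigma\xi\in\xi'B[[t]].
\]
Conjugation by $1+\varepsilon a\frac{d}{dt}$ adds $(1-\sigma)(a\xi')$ to it.

We recall what is known about $R$. For tame actions $R=W$. For $G=\Z/p$, Bertin and M\'ezard \cite{BM} found the Krull dimension of $R$, and the ring itself when $m_1=1$. In that case $R/pR\simeq k[\alpha]/(\alpha^{(p-1)/2})$ for odd $p$, which is the first instance of Theorem A. Weakly ramified actions, those with $m_r=1$, are treated in \cite{CK,CM,BC}, and one action with break $2$ is treated in \cite{BCK}. For general groups, Kontogeorgis \cite{Ko} bounded the tangent space of $D$. Pries \cite{Pr} studied equiramified deformations of covers, and gave upper and lower bounds for the dimension of their moduli space in terms of the breaks. She works up to purely inseparable morphisms, so the scheme structure studied here is not visible there. The lifting theorems for cyclic and metacyclic groups \cite{OW,Pop,KR} produce points of $\Spec R$ in characteristic zero. We know of no earlier general result on the reducedness or smoothness of $R/pR$.

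\section{Equiramified lifts}

\subsection{Generalities}

\begin{dfn}
A lift of $\rho$ to a $k$-algebra $B$ is \emph{equiramified} if
\[
\sigma t-t\in t^{m(\sigma)+1}B[[t]]\qquad\text{for all }\sigma\ne1.
\]
For artinian $B$, let $D^{\eq}(B)$ be the set of equiramified lifts up to conjugation by automorphisms that are trivial modulo $\m_B$ and preserve the ideal $(t)$.
\end{dfn}

In such a lift, $\sigma t-t$ is a unit times $t^{m(\sigma)+1}$, and $\xi'$ is a unit times $t^d$. So any homomorphism from $B$ to an algebraically closed field yields a local action with the same function $m$.

An extension to $B[\varepsilon]$ is equiramified exactly when its cocycle sends each $\sigma\ne1$ into $t^{d+1+m(\sigma)}B[[t]]$. We call these cocycles equiramified. Let $T(B)$ be the module of equiramified cocycles modulo the coboundaries of elements of $t^{d+1}B[[t]]$. It is the cohomology of a complex of finite free $B[[\xi]]$-modules
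\begin{equation}\label{complex}
t^{d+1}B[[t]]\longrightarrow\prod_{\sigma\ne1}t^{d+1+m(\sigma)}B[[t]]\longrightarrow\prod_{\sigma,\tau}B[[t]].
\end{equation}
In particular $T(k)$ is the tangent space of $D^{\eq}$. It is finite dimensional by Theorem \ref{tangent} below. Equiramified lifts glue over fibre products of rings, and conjugating automorphisms lift along surjections. Hence Schlessinger's conditions hold, and $D^{\eq}$ has a hull $R^{\eq}$, with a versal lift.

\begin{lemma}\label{closed}
If $M>1$, then $R^{\eq}$ is a quotient of $R/pR$. Namely, normalise the versal lift to $R$ so that $C$ acts linearly. Then $R^{\eq}=R/J$, where $J$ is generated by $p$ and the coefficients of $1,t,\dots,t^{m(\sigma)}$ in $\sigma t-t$, for all $\sigma\ne1$.
\end{lemma}

\begin{proof}
The normalisation is achieved by the coordinate $M^{-1}\sum_{c\in C}\chi(c)^{-1}ct$, with $\chi$ lifted to $W$. Fix $c\ne1$ in $C$. The ideal $(ct-t)$ equals $(t)$ in every equiramified lift, and in every specialisation of the versal lift. So any conjugation between two such lifts preserves $(t)$. It follows that $D^{\eq}$ is a subfunctor of $D$, and that its preimage in $\mathrm{Hom}(R,\cdot)$ is $\mathrm{Hom}(R/J,\cdot)$. Smoothness and bijectivity on tangent spaces are preserved by base change.
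\end{proof}

\subsection{Versality at a generic point}

We call a minimal prime $\p$ of a ring $S$ \emph{reduced} if $S_\p$ is a field. Derivations of a ring $O$ act on $O[[t]]$ coefficientwise.

\begin{lemma}\label{generic}
Let $S=R/pR$ \textup{(}resp.\ $S=R^{\eq}$\textup{)}, let $\p$ be a reduced minimal prime of $S$, and specialise the versal lift to $O=S/\p$. Then the cocycles \textup{(}resp.\ equiramified cocycles\textup{)} over $O$ are exactly the maps
\[
\sigma\longmapsto(\sigma-1)(\partial\xi+a\xi')
\]
with $\partial\in\Der_kO$ and $a\in O[[t]]$ \textup{(}resp.\ $a\in tO[[t]]$\textup{)}.
\end{lemma}

\begin{proof}
Homomorphisms $S\to O[\varepsilon]$ over $S\to O$ correspond to derivations $\partial\colon S\to O$. Every such derivation kills $\p$. Indeed, for $x\in\p$ there is $y\notin\p$ with $xy=0$, so $y\,\partial x=0$ in the domain $O$. Thus $\partial\in\Der_kO$. The corresponding specialisation of the versal lift is $\sigma\mapsto(1+\varepsilon\partial)\sigma(1+\varepsilon\partial)^{-1}$, and its cocycle is $(1-\sigma)\partial\xi$.

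It remains to show that every extension to $O[\varepsilon]$ is conjugate to one of these by an automorphism trivial over $O$. This is the usual lifting property of a hull. We recall the argument, since the conjugating automorphism matters. In the case of $R^{\eq}$, all lifts below are equiramified and all conjugations preserve $(t)$.

Let $A_1\to A_0$ be a surjection of artinian $k$-algebras with kernel $N$ killed by $\m_{A_1}$. Let $\rho_1$ be a lift to $A_1$ whose reduction is the specialisation of the versal lift along $\beta_0\colon S\to A_0$. By smoothness $\beta_0$ has a lift $\beta_1\colon S\to A_1$. The specialisation along $\beta_1$ differs from $\rho_1$ by a cocycle over $k$, tensored with $N$. The hull induces a bijection on tangent spaces, so we can change $\beta_1$ by a derivation into $N$ to make this cocycle a coboundary. The two lifts are then conjugate by an automorphism trivial over $A_0$.

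Now put $B_n=O[\varepsilon]/\m_{O[\varepsilon]}^n$ and $O_n=O/\m_O^n$. Apply the above successively to the surjections $B_{n+1}\to B_n\times_{O_n}O_{n+1}$. After each step, conjugate the given extension by a lift, trivial over $O$, of the automorphism just found. The homomorphisms and the conjugations converge.
\end{proof}

\section{D\'evissage}

In this section $p$ is arbitrary.

\subsection{Approximate invariants}

Let $L=k((t))$, with valuation $v$, and let $K=L^P$. For a real number $n$ put $\m^n=\{\eta\in L: v(\eta)\ge n\}$ and
\[
V^n=\{\eta\in L:\ v((\sigma-1)\eta)\ge n+m(\sigma)\text{ for all }\sigma\in P,\ \sigma\ne1\}.
\]
For $\sigma\ne1$ in $P$ we have
\begin{equation}\label{jump}
v((\sigma-1)\eta)\ge v(\eta)+m(\sigma),\quad\text{with equality if }p\nmid v(\eta).
\end{equation}
Hence $V^n\supseteq K+\m^n$. We shall compute the quotient.

Let $\ell(\eta)=v(t\eta')$, the smallest exponent prime to $p$ that occurs in $\eta$. It does not depend on the uniformiser. We have $\ell(\eta)\ge v(\eta)$, and $\ell(\eta)\ge n$ if and only if $\eta\in L^p+\m^n$.

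When $r\ge1$, choose a subgroup $Z\subseteq G_{m_r}$ of order $p$. The group $P/Z$ acts on $L_1=L^Z$. We write $v_1,\ell_1,\m_1^n,V_1^n$ for the objects attached to this action. The function $m$ is constant on each nontrivial coset of $Z$. So $\sigma\notin Z$ and its image in $P/Z$ have the same value of $m$, and the breaks of $P/Z$ are $m_1,\dots,m_{r-1}$. The different of $L/L_1$ has exponent $(p-1)(m_r+1)$, so the chain rule gives
\begin{equation}\label{chain}
v(\eta)=pv_1(\eta),\qquad \ell(\eta)=p\,\ell_1(\eta)+(p-1)m_r\qquad(\eta\in L_1).
\end{equation}
Iterating this along the tower of $L_1/K$, we get
\begin{equation}\label{chain2}
\ell_1(\varphi)=p^{r-1}\ell_K(\varphi)+\delta_{r-1}\qquad(\varphi\in K),
\end{equation}
where $\ell_K$ is computed with a uniformiser of $K$.

The following lemma relates $P$ to $P/Z$. The same $n$ appears on both sides.

\begin{lemma}\label{step}
We have $V^n=\m^n+(V^n\cap L_1)$ and $V^n\cap L_1=\{\eta\in L_1:\eta^p\in V_1^n\}$.
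\end{lemma}

\begin{proof}
Let $\eta\in L$ satisfy $v((\zeta-1)\eta)\ge n+m_r$ for a generator $\zeta$ of $Z$. If $v(\eta)<n$, then $p\mid v(\eta)$ by \eqref{jump}. We can therefore raise $v(\eta)$ by subtracting an element of $L_1$, which does not change $(\zeta-1)\eta$. Repeating this, we find $\eta\in L_1+\m^n$. This proves the first equality. For the second, let $\eta\in L_1$ and $\sigma\notin Z$. Then $v((\sigma-1)\eta)=v_1((\sigma-1)\eta^p)$.
\end{proof}

\begin{lemma}\label{power}
If $\eta\in V^n$ and $v(\eta)\ge n-\delta_r$, then $\eta\in L^p+\m^n$.
\end{lemma}

\begin{proof}
We prove $\ell(\eta)\ge n$ by induction on $r$, for all $n$ at once. The case $r=0$ is clear. By Lemma \ref{step} we may assume $\eta\in L_1$. Put $n_1=(n-(p-1)m_r)/p$. For $\sigma\notin Z$ we have $m(\sigma)\le m_r$, and hence
\[
v_1((\sigma-1)\eta)\ge\frac{n+m(\sigma)}p\ge n_1+m(\sigma).
\]
Thus $\eta\in V_1^{n_1}$. Also $v_1(\eta)\ge(n-\delta_r)/p=n_1-\delta_{r-1}$. By induction $\ell_1(\eta)\ge n_1$, and \eqref{chain} gives $\ell(\eta)\ge n$.
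\end{proof}

Let $\Sigma^n$ be the set of integers $\nu=p^ij$ such that
\[
0\le i<r,\qquad p\nmid j,\qquad n-\delta_i\le\nu<n.
\]

\begin{prop}\label{basis}
For every $\nu\in\Sigma^n$ there is $\eta_\nu\in V^n$ of valuation $\nu$. Any such elements form a $k$-basis of $V^n/(K+\m^n)$. The valuation of a nonzero element of $V^n$ is at least $n$, or divisible by $p^r$, or lies in $\Sigma^n$.
\end{prop}

\begin{proof}
The valuation of a nonzero element of $K+\m^n$ is at least $n$ or divisible by $p^r$. So elements with distinct valuations in $\Sigma^n$ are linearly independent modulo $K+\m^n$. All the assertions follow once we find one family $(\eta_\nu)$ that spans the quotient. We use induction on $r$. For $r=0$ we have $V^n=K$.

Let $r\ge1$, let $\Sigma_1^n$ be the set attached to $P/Z$, and let $s$ be a uniformiser of $K$. For $\nu\in\Sigma^n$ we choose $\psi_\nu\in V_1^n$ with $v_1(\psi_\nu)=\nu$, as follows. If $\nu\in\Sigma_1^n$, we use the induction hypothesis. Otherwise $\nu=p^{r-1}j$ with $p\nmid j$, and we take $\psi_\nu=s^j$.

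In both cases $\nu\ge n-\delta_{r-1}$. By Lemma \ref{power} for $P/Z$, we can change $\psi_\nu$ by an element of $\m_1^n$ so that $\psi_\nu=\eta_\nu^p$ with $\eta_\nu\in L_1$. Then $v(\eta_\nu)=\nu$, and $\eta_\nu\in V^n$ by Lemma \ref{step}.

To see that these elements span, it suffices by Lemma \ref{step} to consider $\eta\in V^n\cap L_1$. Then $\eta^p\in V_1^n$, so by induction
\[
\eta^p\equiv\varphi+\sum_{\nu\in\Sigma_1^n}a_\nu\psi_\nu\pmod{\m_1^n},\qquad\varphi\in K,\ a_\nu\in k.
\]
Thus $\varphi$ is a $p$-th power in $L_1$ modulo $\m_1^n$, that is, $\ell_1(\varphi)\ge n$. By \eqref{chain2}, every monomial $s^j$ with $p\nmid j$ occurring in $\varphi$ satisfies $p^{r-1}j\ge n-\delta_{r-1}$. Modulo $\m_1^n$, such a monomial is either zero or one of the $\psi_\nu$. The other monomials of $\varphi$ add up to $\varphi_0^p$ for some $\varphi_0\in K$. Since $k$ is perfect, there are $b_\nu\in k$ with
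\[
\Big(\eta-\varphi_0-\sum_{\nu\in\Sigma^n}b_\nu\eta_\nu\Big)^p\in\m_1^n.
\]
The element in brackets therefore lies in $\m^n$.
\end{proof}

\subsection{Tangent space}

\begin{thm}\label{tangent}
The tangent space $T(k)$ of $D^{\eq}$ has dimension $e(\rho)$. It has a basis of cocycles $\sigma\mapsto(\sigma-1)\eta$ with $\eta\in k[[t^p]]$.
\end{thm}

\begin{proof}
Put $n=d+1$. By the additive Hilbert's theorem 90, an equiramified cocycle has the form $\sigma\mapsto(\sigma-1)\eta$, where $\eta\in L$ is unique modulo $L^G$. Since $(c-1)\eta\in\m^n$ for $c\in C$, replacing $\eta$ by its average over $C$ does not change the class in $T(k)$. A $C$-invariant $\eta$ gives an equiramified cocycle if and only if $\eta\in V^n$. As $p\nmid M$, we get
\[
T(k)=(V^n)^C/(K+\m^n)^C=\big(V^n/(K+\m^n)\big)^C.
\]

Take the basis $(\eta_\nu)$ of Proposition \ref{basis}. Here $\nu\ge n-\delta_r>0$. By Lemma \ref{power} we may drop the terms of $\eta_\nu$ with exponent prime to $p$. Since $V^n$ is stable under $C$, we may also replace $\eta_\nu$ by its $\chi^\nu$-eigencomponent. The invariants then have as a basis the $\eta_\nu$ with $M\mid\nu$. By \eqref{defe} there are $e(\rho)$ of them.
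\end{proof}

\begin{remark}
For a weakly ramified action we have $d=(M+1)p^r-2$ and $\delta_i=p^i-1$. Hence $e(\rho)=r/f-1$, where $f$ is the order of $p$ modulo $M$. For $p\ge5$ this agrees with the Krull dimension computed in \cite{CK}.
\end{remark}

\subsection{The equiramified ring}

\begin{thm}\label{eqring}
Let $e=e(\rho)$.
\begin{enumerate}
\item[\textup{(i)}] We have $R^{\eq}\simeq k[[x_1,\dots,x_e]]/I$ with $I\subseteq(x_1^p,\dots,x_e^p)$.
\item[\textup{(ii)}] If $R^{\eq}$ has a reduced minimal prime, then $I=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $A=k[x_1,\dots,x_e]/(x_1^p,\dots,x_e^p)$, and let $\eta_1,\dots,\eta_e\in k[[t^p]]$ give a basis of $T(k)$. We deform the quotient map, as is done for non-Galois covers in \cite{FM}, and show that the action follows. Put
\[
\xi_A=\xi+\sum_jx_j\eta_j\in A[[t]],
\]
where $\xi\in k[[t]]$ is the norm for $\rho$. Every $y\in\m_A[[t]]$ satisfies $y^p=0$. So for $\sigma\in G$, Taylor's formula gives
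\[
\xi_A\big((1+y)\sigma t\big)-\xi_A(t)=\sum_{l=1}^{p-1}\sigma\big(t^l\xi^{(l)}\big)\frac{y^l}{l!}+\sum_jx_j(\sigma-1)\eta_j.
\]
Each $t^l\xi^{(l)}$ is divisible by $t^{d+1}$, and for $l=1$ the quotient is a unit. The last sum vanishes for $\sigma=1$, and otherwise lies in $t^{d+1+m(\sigma)}\m_A[[t]]$. Divide by $t^{d+1}$. Since $\m_A$ is nilpotent, the right hand side vanishes for exactly one $y\in\m_A[[t]]$. For $\sigma\neq1$, this $y$ is divisible by $t^{m(\sigma)}$.

Thus each $\rho(\sigma)$ has a unique lift to an automorphism of $A[[t]]$ that preserves $(t)$ and fixes $\xi_A$. By uniqueness, these automorphisms form a lift of $\rho$, and it is equiramified. In the direction of $x_j$ its cocycle is $(1-\sigma)\eta_j$. A homomorphism $R^{\eq}\to A$ that induces this lift is therefore bijective on tangent spaces, and hence surjective. Preimages of the $x_j$ give the required presentation.

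(ii) Let $\p$ be a reduced minimal prime. Let $O=R^{\eq}/\p$, let $F$ be its fraction field, and let $\bar F$ be an algebraic closure of $F$. The local action over $\bar F$ has the same function $m$ as $\rho$. By Theorem \ref{tangent} applied over $\bar F$, its tangent space $T(\bar F)$ has dimension $e$.

The map $O[[\xi]]\to\bar F[[\xi]]$ is flat. Indeed, it is injective and factors through the localisation at $(\xi)$, which is a discrete valuation ring. It carries the complex \eqref{complex} for $O$ to the one for $\bar F$. So for large $N$,
\[
\big(T(O)/\xi^NT(O)\big)\otimes_O\bar F=T(\bar F)/\xi^NT(\bar F)=T(\bar F).
\]
By Lemma \ref{generic}, the $O$-module $T(O)$ is a quotient of $\Der_kO$. Hence $\Der_kO$ has rank at least $e$. On the other hand, $O$ is finite over $O^p$, so this rank is $\log_p[F:F^p]=\dim O$. Thus $\dim R^{\eq}\ge e$, which forces $I=0$.
\end{proof}

The appendix gives an example with $I\ne0$.

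\section{Splitting}

In this section $p\ge5$, and $p$ divides $|G|$. Put $S=R/pR$.

\subsection{Stabilisers on the generic fibre}

Let $\p$ be a reduced minimal prime of $S$. Let $O=S/\p$, with fraction field $F$ and algebraic closure $\bar F$, and specialise the versal lift to $O$. By Weierstrass preparation, $\xi'=uw$, where $u$ is a unit and $w\in O[t]$ is a distinguished polynomial of degree $d$. The group $G$ acts on
\[
\Lambda=O[[t]]/(\xi')=O[t]/(w),
\]
and so permutes the roots of $w$ in $\bar F$. We call them the \emph{ramification points}.

A ramification point $z$ lies in the maximal ideal of the complete local domain $O[z]$. Hence elements of $O[[t]]$ can be expanded in powers of $t-z$. The points fixed by $\sigma\ne1$ are the zeros of $\sigma t-t$. There are $m(\sigma)+1$ of them, counted with multiplicity, and by \eqref{diff} these are all the ramification points as $\sigma$ varies. The stabiliser $G_z$ acts faithfully on $\bar F[[t-z]]$. Let $m_z$ and $d_z$ be the invariants $m$ and $d$ of this local action. Then $d_z$ is the multiplicity of $z$ as a root of $w$, and
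\begin{equation}\label{product}
\Lambda\otimes_O\bar F=\prod_z\bar F[[t-z]]/(t-z)^{d_z}.
\end{equation}

If $\eta\in O[[t]]$ is invariant modulo $\xi'$, then $\sigma\mapsto(\sigma-1)\eta$ is a cocycle. By Lemma \ref{generic}, some $\eta-\partial\xi-a\xi'$ is invariant. Taking invariants commutes with flat base change, so
\begin{equation}\label{span}
(\Lambda\otimes_O\bar F)^G\text{ is spanned over }\bar F\text{ by }O[[\xi]]\text{ and the }\partial\xi,\ \partial\in\Der_kO.
\end{equation}

\begin{prop}\label{nop}
No ramification point has a $p$-group as its stabiliser.
\end{prop}

\begin{proof}
Let $z$ be a ramification point. For $\eta\in\Lambda\otimes\bar F$, the derivative $\eta'$ is well defined modulo $(t-z)^{d_z-1}$. We first prove the following.

\smallskip
$(*)$ \emph{If $\eta$ is $G$-invariant and $\eta'\not\equiv0$ modulo $(t-z)^{d_z-1}$, then both $d_z$ and the order of $\eta'$ at $z$ are divisible by $p$.}
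\smallskip

Derivatives of elements of $O[[\xi]]$ are divisible by $w$. Write $w=f^bg$ in $F[t]$, where $f$ is the minimal polynomial of $z$ and $g(z)\ne0$. Then
\[
(\partial\xi)'=\partial(uw)\equiv ug\cdot bf^{b-1}\partial f\pmod{(t-z)^{d_z}}.
\]
If $f$ is separable, then $d_z=b$, and this expression vanishes modulo $(t-z)^{d_z-1}$. If $f$ is inseparable, then $p\mid d_z$, and $bf^{b-1}\partial f$ lies in $F[t^p]\subseteq\bar F[(t-z)^p]$. The factor $ug$ is a unit at $z$ and does not depend on $\partial$. So $(*)$ follows from \eqref{span}.

Now suppose that $G_z$ is a $p$-group. Every $G_z$-invariant element of the factor at $z$ in \eqref{product} extends to a $G$-invariant element, by summing over $G/G_z$. By \eqref{jump}, the element $(t-z)^{d_z-1}$ is $G_z$-invariant in that factor. If $d_z\not\equiv1\pmod p$, its derivative has order $d_z-2$. This contradicts $(*)$, since $p\ne2$.

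So $d_z\equiv1\pmod p$. The numbers $m_z(\sigma)$ are all congruent modulo $p$, and $d_z$ is the sum of the $|G_z|-1$ numbers $m_z(\sigma)+1$. Hence $m_z(\sigma)\equiv-2\pmod p$ for all $\sigma\ne1$ in $G_z$. As $p\ge5$, this gives $m_z(\sigma)\ge2$. Then $(t-z)^{d_z-2}$ is $G_z$-invariant as well. Its derivative has order $d_z-3$, and $p\nmid d_z$. This again contradicts $(*)$.
\end{proof}

\subsection{Main result}

\begin{thm}\label{main}
Let $p\ge5$, and let $\rho$ be a local action of a group $G$ of order divisible by $p$.
\begin{enumerate}
\item[\textup{(i)}] Suppose that $S=R/pR$ has a reduced minimal prime $\p$. Then $M>1$, the prime $\p$ is the kernel of $S\to R^{\eq}$, and $S/\p\simeq k[[x_1,\dots,x_{e(\rho)}]]$.
\item[\textup{(ii)}] In that case $m_{i+1}<\delta_i+2Mp^i$ for $0\le i<r$. In particular $m_r<|G|^2$.
\item[\textup{(iii)}] If $S$ is reduced, then $R\simeq k[[x_1,\dots,x_{e(\rho)}]]$.
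\end{enumerate}
\end{thm}

\begin{proof}
(i) Every $\sigma\ne1$ fixes a ramification point. By Proposition \ref{nop}, the stabiliser of each ramification point contains a nontrivial element of order prime to $p$. In particular $M>1$. Normalise the versal lift as in Lemma \ref{closed}. Then $0$ is the only fixed point of each nontrivial element of $C$. Every element of order prime to $p$ is conjugate into $C$, by Hall's theorem. So all ramification points lie in the orbit of $0$.

It follows that $G$ is the union of the conjugates of the stabiliser of $0$. A finite group is not the union of the conjugates of a proper subgroup. Thus $G$ fixes $0$, and there is no other ramification point. The Weierstrass polynomial of $\sigma t-t$ over $O$ is therefore $t^{m(\sigma)+1}$. By Lemma \ref{closed}, the map $S\to O$ factors through $R^{\eq}$. The image of $\p$ is a reduced minimal prime of $R^{\eq}$. By Theorem \ref{eqring}, the ring $R^{\eq}$ is a power series ring in $e(\rho)$ variables. Being a domain, it equals $O$.

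(ii) The lift to $O$ is equiramified, so its conjugates by $1+\varepsilon\partial$ are equiramified too. Hence each $\partial\xi$ lies in the space $V^{d+1}$ for the action on $\bar F((t))$. By \eqref{span}, every $\eta\in\bar F[[t]]$ that is $G$-invariant modulo $t^d$ lies in $V^{d+1}+t^d\bar F[[t]]$.

Suppose that $m_{i+1}\ge\delta_i+2Mp^i$. Then the range
\[
d-m_{i+1}\le\nu<d-\delta_i
\]
contains two consecutive multiples of $Mp^i$. One of them is $\nu=Mp^ij$ with $p\nmid j$, and it is positive. Choose a subgroup $H\subseteq G_{m_{i+1}}$ of index $p^i$ in $P$. Let $\pi=\prod\sigma t$, where $\sigma$ runs over representatives of the left cosets of $H$ in $P$. Then $v(\pi)=p^i$, and $\tau\pi/\pi\equiv1$ modulo $t^{m_{i+1}}$ for all $\tau\in P$. So $\pi^{Mj}$ is $P$-invariant modulo $t^d$. Its average over $C$ is $G$-invariant modulo $t^d$, and has valuation $\nu$ because $M\mid\nu$. Thus $V^{d+1}$ contains an element of valuation $\nu$. This contradicts Proposition \ref{basis}.

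Finally, put $a_i=\delta_i+2Mp^i$. Then $a_0=2M$ and $a_{i+1}=pa_i+(p-1)m_{i+1}<(2p-1)a_i$. Hence $m_r<2M(2p-1)^{r-1}<|G|^2$.

(iii) By (i), the ring $S$ has a single minimal prime, so $S\simeq k[[x_1,\dots,x_{e(\rho)}]]$. Thus $R=W[[x_1,\dots,x_{e(\rho)}]]/p\mathfrak a$ for some ideal $\mathfrak a$. We must show that $\mathfrak a$ is the unit ideal. If it is not, then setting all $x_j=0$ gives a lift of $\rho$ to $W/p^2$.

The impossibility of such a lift goes back to Nakajima \cite{Na}; here is a short proof. Restrict the lift to a subgroup of order $p$, and let $\xi$ be the norm for this subgroup. The coefficient of $t^p$ in $\xi$ is a unit, so the coefficient of $t^{p-1}$ in $\xi'$ is nonzero. But \eqref{diff} gives $\xi'\in(p,t^2)^{p-1}\subseteq(t^{2p-4})$, and $2p-4>p-1$.
\end{proof}

\begin{cor}\label{lift}
Let $p\ge5$. If $R$ is reduced, then either $\rho$ lifts to a discrete valuation ring of characteristic zero, or $R\simeq k[[x_1,\dots,x_{e(\rho)}]]$. The second case does not occur for $p$-groups.
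\end{cor}

\begin{proof}
If $p$ is not nilpotent in $R$, then $R$ has a one-dimensional quotient domain in which $p\ne0$. Its normalisation is the required valuation ring. Otherwise $p=0$ in $R$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The hypothesis $p\ge5$ cannot be dropped from Theorem \ref{main}. For $p=2,3$, the action of $\Z/p$ with break $1$ has a ring $R$ that is formally smooth over $W$ \cite{BM,BC}.
\end{remark}

\subsection{Curves}

Let $G$ now be any finite group acting faithfully on a smooth projective curve $X$ over $k$ of genus at least $2$. Let $g_0$ be the genus of $X/G$. For each branch point $y$, choose a point of $X$ above it. Let $G_y$ be its stabiliser, $\rho_y$ the local action, $R_y$ its versal ring and $d_y$ the exponent of its different.

The local-global principle \cite[\S3.3]{BM} states that the universal deformation ring $R_{X,G}$ is a power series ring over the completed tensor product of the $R_y$. The number of variables is the dimension of $H^1$ of the sheaf of $G$-invariant vector fields on $X/G$. This sheaf is the tangent sheaf twisted by $-\sum_y\lceil d_y/|G_y|\rceil\,y$, and it has no nonzero global sections. So the number of variables is $3g_0-3+\sum_y\lceil d_y/|G_y|\rceil$.

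\begin{cor}\label{curves}
Let $p\ge5$. The ring $R_{X,G}/pR_{X,G}$ has at most one reduced minimal prime. The quotient by such a prime is a power series ring over $k$ in
\[
3g_0-3+\sum_y\left(\left\lceil\frac{d_y}{|G_y|}\right\rceil+e(\rho_y)\right)
\]
variables. There is no such prime if some $G_y$ is a $p$-group. In particular, the moduli stack over $k$ of smooth curves of genus at least $2$ with a faithful $G$-action is smooth at every point at which it is reduced.
\end{cor}

\begin{proof}
Let $\mathfrak P$ be a reduced minimal prime, and let $\p_y$ be its contraction to $R_y/pR_y$. The map of localisations at these primes is faithfully flat, and its target is a field. So its source is a field, and $\p_y$ is a reduced minimal prime. By Theorem \ref{main}, the group $G_y$ is not a $p$-group, $\p_y$ is uniquely determined, and the quotient by $\p_y$ is a power series ring in $e(\rho_y)$ variables. At tame points this holds trivially.

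The ideal generated by all the $\p_y$ therefore has a power series ring of the stated dimension as its quotient. It is prime and contained in $\mathfrak P$, so it equals $\mathfrak P$. The stack is of finite type over $k$, so the last assertion can be checked on completed local rings at closed points. These are the rings $R_{X,G}/pR_{X,G}$.
\end{proof}

\section{Appendix: A non-reduced equiramified ring}

If $\rho$ is weakly ramified, $p\ge5$ and $M>2$, then $R/pR$ is a power series ring \cite{CK}. By Theorem \ref{main}, so is $R^{\eq}$. We show here that the other alternative in Theorem B also occurs.

Let $p$ be odd and let $q=p^h$ with $h\ge2$. Let $L$ be the extension of $k((1/x))$ given by
\[
y^q-y=x,\qquad z^q-z=x^2.
\]
Its Artin--Schreier classes are the $ax^2+bx$ with $a,b\in\F_q$. They are permuted by the translations of $x$ by elements of $\F_q$. Hence $L$ is Galois over $k((1/(x^q-x)))$, with a group $G$ of order $q^3$.

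\begin{prop}
For this local action, $\Spec R^{\eq}$ is non-reduced at every point.
\end{prop}

\begin{proof}
By Theorem \ref{eqring}, it suffices to find a nonzero nilpotent element of $R^{\eq}$.

Let $N$ and $Z$ be the subgroups fixing $x$ and $y$ respectively. The group $N$ has upper breaks $1$ and $2$, and $G/Z$ acts by translations of $y$. So $m(\sigma)=q+1$ for $\sigma\ne1$ in $Z$, and $m(\sigma)=1$ for $\sigma\notin Z$. Thus $d=2q^3+q^2-q-2$.

For $\sigma\notin Z$, let $\theta_\sigma\in R^{\eq}$ be the coefficient of $t^2$ in $\sigma t$, and let $\bar\theta_\sigma\in k$ be its reduction. The map $\bar\theta$ embeds $N/Z$ into the additive group of $k$. So we can choose $\sigma,\tau\in N\setminus Z$ with $\lambda=\bar\theta_\sigma/\bar\theta_\tau\notin\F_p$. We claim that $\theta_\sigma/\theta_\tau-\lambda$ is nonzero and nilpotent.

\emph{It is nonzero.} The integer $\nu=d+2-p$ is divisible by $p$ exactly once. For $\gamma\ne1$ in $G$, the element $(\gamma-1)t^\nu$ therefore has valuation $\nu+pm(\gamma)\ge d+1+m(\gamma)$. For $\gamma\notin Z$ its leading coefficient is $(\nu/p)\bar\theta_\gamma^p$. So $t^\nu$ defines an equiramified lift to $k[\varepsilon]$. In this lift $\theta_\gamma$ becomes $\bar\theta_\gamma+\varepsilon c\bar\theta_\gamma^p$, with a constant $c\ne0$. The ratio $\theta_\sigma/\theta_\tau$, which is invariant under conjugation, becomes
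\[
\lambda\big(1+\varepsilon c(\bar\theta_\sigma^{p-1}-\bar\theta_\tau^{p-1})\big)\ne\lambda.
\]

\emph{It is nilpotent.} Map $R^{\eq}$ to an algebraically closed field $\Omega$. It suffices to show that the image of $\theta_\sigma/\theta_\tau$ lies in $\F_q$, since it then equals its reduction $\lambda$.

The action on $\Omega((t))$ has the same function $m$. The $p$-group $G/N$ has the single break $1$. So we can write $\Omega((t))^N=\Omega((1/x))$ in such a way that $G/N$ acts by translations of $x$ by a group $U\subset\Omega$ of order $q$; see \cite{CK}. Each character of $N$ has a unique Artin--Schreier representative $ax^2+bx$. The coefficients $a$ that occur form a group $A$ of order $q$. The characters with $a=0$ are those of $N/Z$, and their coefficients $b$ form a group $B$ of order $q$.

Stability under translation gives $2aU\subseteq B$, so $2aU=B$ for every nonzero $a\in A$. Hence, for a fixed $a_0\ne0$ in $A$, the set $a_0^{-1}A$ lies in $\{\mu\in\Omega:\mu B\subseteq B\}$. The latter is a field over which $B$ is a vector space. It has at least $q$ elements, so it is $\F_q$, and $B=b_0\F_q$ for some $b_0$.

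Thus $\Omega((t))^Z=\Omega((1/y))$ with $y^q-y=b_0x$, and $N/Z$ acts by translations of $y$ by $\F_q$. So for the action on $\Omega((t))^Z$, the leading coefficients of $\sigma$ and $\tau$ have ratio in $\F_q$. The uniformiser $\prod_{\zeta\in Z}\zeta t$ of this field is congruent to $t^q$ modulo $t^{2q+1}$. With respect to it, these leading coefficients are the images of $\theta_\sigma^q$ and $\theta_\tau^q$. Hence the image of $\theta_\sigma/\theta_\tau$ lies in $\F_q$.
\end{proof}

\end{document}
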